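# The Poisson boundary of the free metabelian group, by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that the Poisson boundary of simple random walk on the free metabelian group of rank $d\ge3$ is the space of limit flows on $\mathbb Z^d$. If the limit flow missed part of the boundary, an amount of information of order $r^2$ would have to pass through the surface of a cube of radius $r$. The crossings of that surface carry only $O(r\log r)$.

## 1. Introduction

### The theorem

Let $F$ be the free group on $a_1,\dots,a_d$, let $S=\{a_1^{\pm1},\dots,a_d^{\pm1}\}$, and let $G=F/F''$ be the free metabelian group. A word in $S$ traces a path from $0$ in $\mathbb Z^d$, where $a_i^{\pm1}$ is a step by $\pm\mathbf e_i$. Let $\mathcal E$ be the set of lattice edges, each oriented in the positive coordinate direction.

A finite word $u$ has an endpoint $x_u$ and a *flow* $f_u:\mathcal E\to\mathbb Z$, which counts forward minus backward traversals of each edge. Writing $x\cdot f$ for the translate of $f$ by $x$, we have
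$$f_{uv}=f_u+x_u\cdot f_v .$$

Let $\omega=s_1s_2\cdots$ have independent uniform letters in $S$, and let $\mathbb P$ be its law. The products $s_1\cdots s_t$ form simple random walk on $G$, and their endpoints $X_t$ form simple random walk on $\mathbb Z^d$. The *limit flow* is
$$\Phi(e)=\lim_{t\to\infty} f_{s_1\cdots s_t}(e)$$
if this sequence is eventually constant, and $\Phi(e)=\infty$ otherwise. As a function of $\omega$, it satisfies
$$\Phi(u\omega)=f_u+x_u\cdot\Phi(\omega).\tag{1}$$

Let $\mathcal I$ be the σ-field of Borel sets $A\subset S^{\mathbb N}$ such that, for all $\omega$,
$$u\omega\in A\iff v\omega\in A\qquad\text{whenever the finite words }u,v\text{ are equal in }G.\tag{2}$$
These are the events that depend on the trajectory in $G$ only up to deleting a finite initial segment. The *Poisson–Furstenberg boundary* is the quotient of $(S^{\mathbb N},\mathbb P)$ defined by $\mathcal I$, with $G$ acting by prefixing words [KV, K].

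**Theorem** (stated by Vershik [V, Theorem 2]).

1. *If $d\le2$, then $\Phi\equiv\infty$ almost surely, and the boundary is trivial.*
2. *If $d\ge3$, then $\Phi$ is almost surely finite on every edge, $\Phi$ is not almost surely constant, and $\mathcal I=\sigma(\Phi)$ modulo null sets. Thus $\Phi$ induces an isomorphism, equivariant by (1), from the boundary to $\mathbb Z^{\mathcal E}$ with the law of $\Phi$.*

### Earlier proofs

The difficult assertion is $\mathcal I\subset\sigma(\Phi)$. The argument in [V] is a sketch, and later work treated the assertion as an open question. Erschler [E] proved it for $d\ge5$, for step distributions with finite third moment. Lyons and Peres [LP] proved it for $d\ge3$ under a second moment condition. Frisch and Silva [FS] proved it for all finite-entropy walks whose flows stabilize, and also treated higher derived length.

All these proofs use the limit configuration to reconstruct a position of the walk in the group, up to subexponential ambiguity. They then apply a form of Kaimanovich's conditional entropy criterion [K].

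The simplest known argument is that of [LP, §3], written there for lamplighter groups; metabelian groups are discussed in [LP, §6]. It waits for a *cut-sphere*, which separates the past of the lattice walk from its future. It has two substantial inputs:

- the one- and two-sphere probability estimates of James and Peres [JP], which come from Green function asymptotics and feed a second moment argument;
- a strengthening of Kaimanovich's criterion, deduced from his almost sure Shannon theorem for conditioned walks.

The more general arguments in [LP, §4] and [FS] use longer entropy estimates to separate the contributions of the past and the future.

### What is new

The new contribution is the proof in §4, which reconstructs no position of the walk from $\Phi$ and never separates past from future. We fix one cube and condition on the list of *all* crossings of its surface. This makes the inside and the outside exactly independent, and the list has small entropy.

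The proof needs no cut-spheres, Green function asymptotics, second moments, coarse-graining or ergodic theorem. It quotes no boundary criterion: the chain-rule identity it uses is proved in §3. We treat the walks considered in [V] and do not claim the generality of [FS].

### Standard facts used

Besides the Markov property, bounded optional stopping and the Hewitt–Savage zero–one law, we use the following.

**Random walk** [LL]. The walk $X$ is recurrent for $d\le2$. For every $d$ there is a constant $\kappa$ such that
$$\mathbb P(X_t=x)\le \kappa\, t^{-d/2}\qquad(t\ge1,\ x\in\mathbb Z^d).\tag{3}$$
In particular, for $d\ge3$ every finite set is almost surely visited only finitely often.

**Entropy.** We use the chain rule and two inequalities.

- If $U$ takes finitely many values and $\mathcal A\subset\mathcal B$, then $H(U\mid\mathcal B)\le H(U\mid\mathcal A)$. Equality holds exactly when the two conditional laws of $U$ agree almost surely.
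- If $C$ is discrete and $q$ is a probability distribution on a countable set containing its values, then $H(C)\le\mathbb E[-\log q(C)]$ (Gibbs' inequality).

## 2. Flows and the easy assertions

The first lemma is the geometric form of Magnus's theorem [M]. We include a proof.

**Lemma 1.** *Two words $u,v$ are equal in $G$ if and only if $f_u=f_v$.*

*Proof.* Free cancellation does not change flows, so $w\mapsto f_w$ is defined on $F$. The subgroup $F'$ consists of the closed words, those with $x_w=0$. On $F'$ the map is a homomorphism to an abelian group, so it vanishes on $F''$. Hence $u=wv$ with $w\in F''$ implies $f_u=f_v$.

Conversely, suppose $f_u=f_v$. The net outflow of $f_u$ at the vertices is $\mathbf 1_0-\mathbf 1_{x_u}$, so $x_u=x_v$. Thus $w=uv^{-1}$ is closed and $f_w=0$. For each $x\in\mathbb Z^d$ fix a word $p_x$ with endpoint $x$, with $p_0$ empty. For the edge $e$ from $x$ to $x+\mathbf e_i$, put $\ell_e=p_x\,a_i\,p_{x+\mathbf e_i}^{-1}\in F'$. By telescoping, $w$ is the product of the elements $\ell_e^{\pm1}$ along its steps. These commute modulo $F''$, so $w=\prod_e\ell_e^{f_w(e)}=1$ in $G$. ∎

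**The case $d\le2$.** By recurrence, almost surely every edge is traversed infinitely often, so $\Phi\equiv\infty$. Cutting $\omega$ at the returns of $X$ to $0$ writes it as $u_1u_2\cdots$, where the $u_j$ are independent, identically distributed closed words. Closed words commute in $G$. So by (2), every $A\in\mathcal I$ is invariant under finite permutations of the $u_j$. By the Hewitt–Savage law, $\mathbb P(A)\in\{0,1\}$. This proves part 1.

**From now on $d\ge3$.** By transience, $\Phi$ is almost surely finite on every edge, and its net outflow at $0$ is $1$. By symmetry, the outflows along the $2d$ edges at $0$ have the same law. If $\Phi$ were almost surely constant, each of these integers would equal $1/(2d)$, which is impossible.

By (1) and Lemma 1, $\sigma(\Phi)\subset\mathcal I$. It remains to prove the reverse inclusion.

## 3. Missing information accumulates linearly

Put
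$$\delta=H(s_1\mid\Phi)-H(s_1\mid\mathcal I)\ \ge 0 .$$
The next lemma is the basic entropy computation of [KV, K], carried out at a stopping time as in [HLT, Fo].

**Lemma 2.** *If $T$ is a bounded stopping time and $U$ is the word $s_1\cdots s_T$, then*
$$H(U\mid\Phi)-H(U\mid\mathcal I)=\delta\,\mathbb ET.\tag{4}$$
*If $\delta=0$, then $\mathcal I=\sigma(\Phi)$ modulo null sets.*

*Proof.* Let $\mathcal J$ be either $\sigma(\Phi)$ or $\mathcal I$, and let $u$ be a finite word. If $A\in\mathcal J$, then $A_u=\{\omega':u\omega'\in A\}$ lies in $\mathcal J$, by (1) or (2) respectively. Every $B\in\mathcal J$ has this form, because $B=(B_{u^{-1}})_u$ by (2). So on the cylinder $\{\omega=u\omega'\}$, conditioning on $\mathcal J$ for $\omega$ is the same as conditioning on $\mathcal J$ for $\omega'$. Given this cylinder, $\omega'$ has law $\mathbb P$. Hence the letter following $u$ has conditional entropy $H(s_1\mid\mathcal J)$.

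Now reveal $U$ one letter at a time. The letters already revealed determine whether there is another one. The chain rule therefore gives
$$H(U\mid\mathcal J)=\sum_{k\ge1}\mathbb P(T\ge k)\,H(s_1\mid\mathcal J)=\mathbb ET\cdot H(s_1\mid\mathcal J).$$
Subtracting the two cases gives (4).

Suppose $\delta=0$. Taking $T$ constant in (4) shows that $\mathbb P(A\mid\mathcal I)=\mathbb P(A\mid\Phi)$ for every cylinder $A$, and hence for every Borel set $A$. For $A\in\mathcal I$ this says $\mathbf 1_A=\mathbb P(A\mid\Phi)$ almost surely. ∎

## 4. The crossing argument

Let $K_r=\{-r,\dots,r\}^d$. A *crossing* is a step of $X$ from $K_r$ to its complement or back. By transience, the number $N_r$ of crossings is almost surely finite and odd. Let $C_r$ be the list of the directed edges used by the crossings, in order. Their times are not recorded.

**Lemma 3.** *For every $r\ge1$, we have $\delta r^2\le H(C_r)$.*

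*Proof.* Drop the subscript $r$. Deleting the crossings cuts the lattice path into pieces $\gamma_0,\dots,\gamma_N$, some possibly of length zero. The last piece is infinite. The pieces $\mathrm{In}=(\gamma_0,\gamma_2,\dots,\gamma_{N-1})$ lie in $K$, and the pieces $\mathrm{Out}=(\gamma_1,\gamma_3,\dots,\gamma_N)$ lie outside $K$.

Let $\Psi$ be the restriction of $\Phi$ to the edges with both endpoints in $K$. It is the total flow of the pieces in $\mathrm{In}$. We make two observations.

**(a) Given $C$, the families $\mathrm{In}$ and $\mathrm{Out}$ are independent.**

Fix a possible value $c=(c_1,\dots,c_m)$ of $C$. The condition $C=c$ constrains each piece separately. The piece $\gamma_j$ must start at the head of $c_j$ (at $0$ if $j=0$), stay on its own side, and, if $j<m$, end at the tail of $c_{j+1}$. Take finite paths $\eta_0,\dots,\eta_{m-1}$ and a Borel set $B$ of infinite paths that satisfy the respective constraints. By the Markov property,
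$$\mathbb P\big(C=c,\ \gamma_j=\eta_j\text{ for }j<m,\ \gamma_m\in B\big)=(2d)^{-m}\Big(\prod_{j<m}(2d)^{-|\eta_j|}\Big)\,\mathbb P_z(B),$$
where $\mathbb P_z$ is the law of the lattice walk started at the head $z$ of $c_m$. This is a product measure, which proves (a).

**(b) $\mathcal I\subset\sigma(\Psi,C,\mathrm{Out})$ modulo null sets.**

Write $\omega=u\omega'$, where $u$ ends with the last crossing. The word $\omega'$ is read off from $\gamma_N$. The flow $f_u$ is the sum of $\Psi$, the flow of the crossings, and the flow of the finite outside pieces. So $(\Psi,C,\mathrm{Out})$ determines both $\omega'$ and $f_u$. Let $v$ be the first word, in a fixed enumeration, with $f_v=f_u$. By Lemma 1 and (2), $\mathbf 1_A(\omega)=\mathbf 1_A(v\omega')$ for every $A\in\mathcal I$. This proves (b).

Now let $\tau=\min\{t:X_t\notin K\}$, let $T=\min(\tau,n)$, and let $U$ be the word $s_1\cdots s_T$. The pair $(U,\Psi)$ is a function of $(\mathrm{In},C)$. By (a), it is independent of $\mathrm{Out}$ given $C$. Therefore
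$$
\begin{aligned}
H(U\mid\Phi)&\le H(U\mid\Psi)\\
&\le H(C)+H(U\mid\Psi,C)\\
&=H(C)+H(U\mid\Psi,C,\mathrm{Out})&&\text{by (a)}\\
&\le H(C)+H(U\mid\mathcal I)&&\text{by (b).}
\end{aligned}
$$
By (4), $\delta\,\mathbb ET\le H(C)$. Since $|X_t|^2-t$ is a martingale, where $|\cdot|$ is the Euclidean norm,
$$\mathbb ET=\mathbb E|X_T|^2\ge r^2\,\mathbb P(\tau\le n).$$
Letting $n\to\infty$ completes the proof. ∎

**Lemma 4.** *For every integer $R\ge2$ there is an $r\in[R,2R)$ with $H(C_r)=O(R\log R)$. The implied constant depends only on $d$.*

*Proof.* A step is a crossing for at most one value of $r$. If that value is less than $2R$, the step starts in $K_{2R}$. So by (3),
$$\sum_{r=R}^{2R-1}\mathbb EN_r\le\sum_{t\ge0}\mathbb P(X_t\in K_{2R})\le R^2+\kappa(4R+1)^d\sum_{t\ge R^2}t^{-d/2}=O(R^2).$$
Hence $\mathbb EN_r=O(R)$ for some $r\in[R,2R)$.

The list $C_r$ is a nonempty word in an alphabet of $M=4d(2r+1)^{d-1}$ directed edges. Giving each word of length $m\ge1$ the weight $(2M)^{-m}$ defines a probability distribution. By Gibbs' inequality,
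$$H(C_r)\le\mathbb EN_r\cdot\log(2M)=O(R\log R).\qquad∎$$

**End of the proof of the Theorem.** Lemmas 3 and 4 give $\delta R^2=O(R\log R)$ as $R\to\infty$, so $\delta=0$. By Lemma 2, $\mathcal I=\sigma(\Phi)$ modulo null sets. ∎

## 5. Lamplighter groups

The same proof gives the corollary on wreath products stated in [V]. For $L=\mathbb Z/2\mathbb Z$, this is the Kaimanovich–Vershik conjecture for simple random walk, proved in [E] for $d\ge5$ and in [LP] for $d\ge3$.

**Corollary.** *Let $d\ge3$, and let $L$ be a group with a finite symmetric generating set $S_L$. Consider the walk on $\big(\bigoplus_{\mathbb Z^d}L\big)\rtimes\mathbb Z^d$ with steps uniform on $S=S_L\cup\{a_1^{\pm1},\dots,a_d^{\pm1}\}$. Its Poisson boundary is $L^{\mathbb Z^d}$ with the law of the final lamp configuration.*

*Proof.* Regard a letter of $S_L$ as a labelled loop at the current lattice site. Let $f_u(x)$ be the ordered product of the labels that $u$ reads at $x$. By the definition of the group, two words are equal exactly when they have the same pair $(f_u,x_u)$. This replaces Lemma 1.

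The walk $X$ is now a lazy simple random walk, which still satisfies (3). So the final configuration $\Phi$ exists almost surely, and (1) holds with pointwise product in place of sum.

Sections 3 and 4 then apply with $\Psi=\Phi|_K$ and three changes.

- In (a), each step has probability $1/|S|$.
- In (b), $f_u$ equals $\Psi$ on $K$ and is read from the finite outside pieces elsewhere, while $x_u$ is the head of the last crossing.
- The martingale is $|X_t|^2-(2d/|S|)\,t$, which still gives $\mathbb ET\ge\mathbb E|X_T|^2$. ∎
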